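\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{On Hamilton cycles in random subgraphs of Chv\'atal--Erd\H{o}s graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n\ge3$ vertices with independence number $\alpha$ and connectivity $\kappa$. Chv\'atal and Erd\H{o}s proved that $G$ is Hamiltonian if $\kappa\ge\alpha$. We study how much of this theorem survives in the random subgraph $G_p$, which keeps each edge independently with probability $p$. If $\kappa$ is linear in $n$, we show that $G_p$ is Hamiltonian with high probability\footnote{We say {\em with high probability (whp)} when the probability tends to $1$, uniformly over the graphs in question, as $\kappa\to\infty$.} once $p\ge C(\alpha+\log n)/n$.

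With no assumption on $n$, we construct an $O(\alpha/\kappa)$-spread distribution on the Hamilton cycles of $G$. Both bounds are best possible up to the constant. We deduce that $p\ge C\alpha\log\kappa/\kappa$ suffices for Hamiltonicity of $G_p$, however large $n$ is.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$ on $n$ vertices, write $\alpha=\alpha(G)$, $\kappa=\kappa(G)$ and $\delta(G)$ for its independence number, vertex connectivity and minimum degree. For $0\le p\le1$, let $G_p$ be the spanning subgraph in which each edge of $G$ is present independently with probability $p$.

Two of the basic sufficient conditions for Hamiltonicity are Dirac's condition $\delta(G)\ge n/2$ and the condition $\kappa\ge\alpha$ of Chv\'atal and Erd\H{o}s \cite{CE}. Krivelevich, Lee and Sudakov \cite{KLS} showed that the first is robust: under Dirac's condition, $G_p$ is Hamiltonian whp for $p\ge C\log n/n$. We address the corresponding problem for the second condition, beginning with dense graphs.

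\begin{theorem}\label{thm:dense}
For every $\e>0$ there is a constant $C$ with the following property. If $\delta(G)\ge\e n$,
$$
p\ge \frac{C(\alpha+\log n)}{n}\qquad\text{and}\qquad p\kappa\to\infty,
$$
then $G_p$ is Hamiltonian whp. In particular, the first bound on $p$ is enough when $\kappa\ge\e n$.
\end{theorem}

The general question of which classical theorems survive random sparsification is surveyed by Sudakov \cite{Sudakov}. For Dirac-type hosts much is known. There are hitting time theorems of Johansson \cite{Johansson}, Alon and Krivelevich \cite{AK} and Wang \cite{Wang}, and general frameworks of Pham, Sah, Sawhney and Simkin \cite{PSSS}, Kelly, M\"uyesser and Pokrovskiy \cite{KMP}, and Joos, Lang and Sanhueza-Matamala \cite{JLS}. Among sparse hosts, recent work covers pseudorandom graphs \cite{CCIW} and regular expanders \cite{BJ}. Christoph, Hunter and Sudakov \cite{CHS} use robust sampling to obtain almost spanning cycles.

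A Chv\'atal--Erd\H{o}s graph may be sparse, very irregular, and a poor expander, and we know of no earlier robust version of this theorem. One can apply it to $G_p$ itself, since $\kappa(G_p)=\Omega(p\kappa)$ for $p\kappa\ge C\log n$ by \cite{CGGHK}, and $\alpha(G_p)=O(\alpha\log n/p)$ by a union bound. This requires $p\ge C\sqrt{\alpha\log n/\kappa}$. Our results remove the square root.

A random Hamilton cycle $Q$ of $G$ is {\em $q$-spread} if $\Prob{F\subseteq E(Q)}\le q^{|F|}$ for every set $F$ of edges. Our second result determines the best spread that $\alpha$ and $\kappa$ guarantee.

\begin{theorem}\label{thm:spread}
There is an absolute constant $C$ such that every graph with $n\ge3$ and $\kappa\ge\alpha$ has a $(C\alpha/\kappa)$-spread random Hamilton cycle.
\end{theorem}

Taking $F$ to be an entire cycle gives a counting version of the Chv\'atal--Erd\H{o}s theorem.

\begin{corollary}
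Every graph with $n\ge3$ and $\kappa\ge\alpha$ has at least $(\kappa/(C\alpha))^n$ Hamilton cycles.
\end{corollary}

Theorem \ref{thm:spread} also leads to a threshold bound in which $n$ does not appear.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $C$ such that $G_p$ is Hamiltonian whp whenever $p\ge C\alpha\log\kappa/\kappa$.
\end{theorem}

For $G=K_n$, Theorems \ref{thm:dense} and \ref{thm:sparse} both reduce to P\'osa's theorem \cite{Posa}. The following lower bounds hold for all values of the parameters.

\begin{proposition}\label{prop:lower}
For all $2\le a\le k$ there is a graph $G$ with $\alpha=a$, $\kappa=k$ and $n\le5k$ which has no $q$-spread random Hamilton cycle with $q<a/(4k)$, and for which $G_p$ is whp not Hamiltonian when $p\le(a+\log k)/(20k)$.
\end{proposition}

Thus Theorems \ref{thm:dense} and \ref{thm:spread} are optimal up to the constant for every $\alpha$, and Theorem \ref{thm:sparse} is optimal up to the constant for bounded $\alpha$. We do not determine the order of the threshold when $\kappa=o(n)$ and $\alpha\to\infty$. In that range our bounds differ by a factor of order $\min\{\alpha,\log\kappa\}$, and we expect the lower bound to be the truth.

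Theorem \ref{thm:dense} uses the colouring argument of Fenner and Frieze \cite{FF}, together with rotations that need two new edges at once. Pairs of edges were used as boosters by Montgomery \cite{Montgomery}, and were combined with the colouring argument in dense hosts by Johansson \cite{Johansson}. Here the pairs come from the independence number. For Theorem \ref{thm:spread} we split the vertices into small random classes, an idea familiar from \cite{KMP}. Each class inherits the bound on $\alpha$, and we add the classes to a cycle one at a time.

Sections \ref{sec:tools} and \ref{sec:rot} collect probabilistic tools and operations on paths and cycles. Section \ref{sec:lower} proves Proposition \ref{prop:lower}. Theorems \ref{thm:dense}, \ref{thm:spread} and \ref{thm:sparse} are proved in Sections \ref{sec:dense}, \ref{sec:spread} and \ref{sec:sparse}.

We write $V=V(G)$, $d(v)$ for the degree of $v$, and $N_H(S)$ for the set of vertices outside $S$ with an $H$-neighbour in $S$. A {\em $q$-random} subset contains each element independently with probability $q$. Logarithms are natural.

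\section{Probabilistic tools}\label{sec:tools}

Suppose a graph has independence number at most $a$. By Tur\'an's theorem,
\begin{equation}\label{eq:turan}
\text{any $t$ vertices span at least } \frac{t(t-a)}{2a}\text{ edges},
\end{equation}
which is at least $t^2/(4a)$ when $t\ge2a$. The Caro--Wei bound (see \cite{AS}) states that $\sum_v1/(d(v)+1)\le a$. If the minimum degree is at least $k\ge1$ and $x\ge1$, then $(d+1)e^{-xd/k}\le2ke^{-x}$ for all $d\ge k$, and so
\begin{equation}\label{eq:CW}
\sum_v e^{-xd(v)/k}\le2ake^{-x}.
\end{equation}
This lets us take union bounds over vertices without reference to $n$.

We use Chernoff bounds, mostly in the form $\Prob{X\le\mu/2}\le e^{-\mu/8}$ for a binomial $X$ of mean $\mu$. We also use Janson's inequality \cite[Theorem 2.14]{JLR}. Let $Y$ be a $q$-random subset of a finite set and $\mathcal F$ a family of subsets. Put $\mu=\sum_{A\in\mathcal F}q^{|A|}$ and $\overline\Delta=\sum q^{|A\cup B|}$, the latter sum being over ordered pairs of intersecting, possibly equal, members of $\mathcal F$. Then $Y$ contains no member of $\mathcal F$ with probability at most $\exp\{-\mu^2/(2\overline\Delta)\}$.

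Finally we need the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, in its binomial form (see also \cite{PSSS}).

\begin{lemma}\label{lem:FKNP}
There is an absolute constant $K$ such that the following holds. If an $\ell$-vertex graph $G$ has a $q$-spread random Hamilton cycle and $Kq\log\ell\le p\le1$, then $G_p$ is Hamiltonian with probability tending to $1$ as $\ell\to\infty$.
\end{lemma}

\section{Rotation and insertion}\label{sec:rot}

Let $H$ be a graph and $M$ a matching of pairs of its vertices, not necessarily edges of $H$. We consider Hamilton paths and cycles of the {\em complete} graph on $V(H)$ that contain $M$. The {\em cost} of one is its number of edges outside $H\cup M$.

Let $P$ be such a path from $x$ to $y$, and let $v^-,v^+$ be the predecessor and successor of $v$ on $P$. If $yv\in H$ and $v\notin V(M)$, then replacing $vv^+$ by $yv$ is a {\em rotation}. It gives a path from $x$ to $v^+$ which contains $M$ and has no greater cost. We need the following form of P\'osa's lemma \cite{Posa}.

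\begin{lemma}\label{lem:posa}
Let $R$ consist of $y$ and all endpoints obtained from $P$ by repeated rotations with $x$ fixed. Then $|N_H(R)|\le2|R|+2|M|$.
\end{lemma}

\begin{proof}
Suppose $v\in N_H(R)\setminus V(M)$ has no $P$-neighbour in $R$. Every edge deleted by a rotation has an end in $R$, so $v$ has the same neighbours on all the rotated paths as on $P$. Take such a path whose last vertex is adjacent to $v$ in $H$, and rotate at $v$. This puts a $P$-neighbour of $v$ in $R$, a contradiction.
\end{proof}

We also use a {\em double rotation}. Let $v,w\notin V(M)\cup\{x,y\}$, with $v$ before $w$ on $P$. If $yv$ and $v^-w^-$ are edges of $H$, then
\begin{equation}\label{eq:double}
(x,\dots,v^-,\ w^-,\dots,v,\ y,\dots,w)
\end{equation}
is a Hamilton path from $x$ to $w$ which contains $M$ and has no greater cost.

The last operation is that of Chv\'atal and Erd\H{o}s \cite{CE}. Let $Q$ be an oriented cycle containing edge-disjoint arcs from $w$ to $u$ and from $w'$ to $u'$, where $w\ne w'$ and the two arcs do not make up all of $Q$. Delete the edges and interior vertices of both arcs. Then add the edge $uu'$ and a path from $w$ to $w'$ with interior outside $Q$. The result is a cycle, and we call this an {\em insertion}. In particular, a vertex $z\notin Q$ can be added to $Q$ if it has two neighbours on $Q$ whose successors are adjacent.

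\section{The lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $s=\lceil3k/a\rceil$, so that $3k\le as\le4k$. Let $G$ be the join of $K_k$ with $a$ disjoint copies of $K_s$. Then $\alpha=a$, $\kappa=k$ and $n\le5k$. Let $E_0$ be the set of edges inside the copies of $K_s$, so $|E_0|\le8k^2/a$.

Deleting the $K_k$ from a Hamilton cycle leaves at most $k$ paths. Hence every Hamilton cycle has at least $as-k\ge2k$ edges in $E_0$, and for any random Hamilton cycle some edge is used with probability at least $a/(4k)$.

If $p\le(a+\log k)/(20k)$, then $p\le a/(10k)$ or $p\le\log k/(10k)$. In the first case $G_p$ whp has fewer than $2k$ edges of $E_0$. In the second case $p\le\log n/(2n)$, so whp even $(K_n)_p$ has an isolated vertex.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

Assume $\e\le1$, and fix the constants
$$
m_0=\frac2\e,\quad \theta=\frac{\e^2}4,\quad \eta=\frac{\theta\e^2}8,\quad \xi=\frac\theta{3+2m_0},\quad \beta=\min\{\eta,\theta\xi\}.
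$$
We take $C$ large in terms of these. Since $p\le1$, we have $\alpha\le n/C\le\beta^2n/8$. The following lemma is a simple version of a standard decomposition of dense graphs (compare \cite{KLOS}), and is proved in Section \ref{sec:partition}.

\begin{lemma}\label{lem:partition}
For large $n$, the set $V$ has a partition into $m<m_0$ parts $V_1,\dots,V_m$, each of size greater than $\e n/2$, such that each $\Gamma=G[V_i]$ satisfies:
\begin{enumerate}
\item[(i)] $\delta(\Gamma)\ge2\theta n$;
\item[(ii)] every cut of $\Gamma$ with at least $\xi n$ vertices on each side has at least $\beta n^2$ edges.
\end{enumerate}
\end{lemma}

The graph $G_p$ contains the union of three independent copies of $G_{p/3}$. We use the first to link the parts. Let $k'=\min\{\kappa,\e n/2\}$. By K\H{o}nig's theorem, any division of the parts into two nonempty groups is crossed by a matching of size at least $k'$. So there is a tree on $\{1,\dots,m\}$ such that, for each tree edge $ij$, the graph $G$ has a matching of size at least $k'/m^2$ between $V_i$ and $V_j$. As $pk'\to\infty$, whp each of these matchings keeps at least $4m$ edges in the first copy.

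For each tree edge $ij$, greedily choose two of the kept edges $uu',vv'$, with $u,v\in V_i$, so that all chosen edges are disjoint. Put the pair $uv$ in a matching $M_i$ and the pair $u'v'$ in a matching $M_j$. Then $|M_i|<m_0$ for all $i$.

It is enough to show that whp each $G_p[V_i]\cup M_i$ has a Hamilton cycle containing $M_i$. Indeed, we can then go through the tree edges and replace $uv,u'v'$ by $uu',vv'$. Each replacement merges two cycles, and we end with a Hamilton cycle of $G_p$.

Fix $\Gamma=G[V_i]$ and $M=M_i$. Let $H_0$ and $H'$ be the second and third copies, restricted to $V_i$. We show in Section \ref{sec:expansion} that whp
\begin{equation}\label{eq:expand}
|N_{H_0}(S)|>2|S|+2m_0\quad\text{for all }S\subseteq V_i\text{ with }1\le|S|\le\xi n.
\end{equation}
Condition on such an $H_0$. For a graph $H$ on $V_i$, let $f(H)$ be the least cost of a Hamilton cycle containing $M$, as defined in Section \ref{sec:rot}. Colour each edge of $H'$ blue or red with equal probability, and let $H^b$ be the blue graph. Define
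$$
\mathcal B=\{f(H_0\cup H')\ge1\},\qquad \mathcal A=\{f(H_0\cup H^b)=f(H_0\cup H')\}.
$$
Given $H'$, fix a cycle of least cost for $H_0\cup H'$. With probability at least $2^{-n}$ all its edges in $H'$ are blue, and then $\mathcal A$ occurs. So $\Prob{\mathcal A\cap\mathcal B}\ge2^{-n}\Prob{\mathcal B}$. In Section \ref{sec:boosters} we prove that
\begin{equation}\label{eq:AB}
\Prob{\mathcal A\cap\mathcal B}\le8^{-n}.
\end{equation}
It follows that $\Prob{\mathcal B}\le4^{-n}$, which proves the theorem.

\subsection{Proof of \eqref{eq:AB}}\label{sec:boosters}

Condition on $H^b$, put $H=H_0\cup H^b$, and suppose $f=f(H)\ge1$. Each edge of $\Gamma$ outside $H^b$ is now red independently with probability at least $p/6$. Let
$$
J=\lceil4/\beta\rceil,\qquad \rho=\frac p{6(2J+1)}.
$$
It suffices to show that adding $2J+1$ independent copies of $\Gamma_\rho$ to $H$ lowers the least cost with probability at least $1-8^{-n}$. We add two copies in each of $J$ rounds, and keep one for the end. Note that $\rho n\ge C\alpha/(12J+6)\ge1$.

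Call a Hamilton path containing $M$ {\em cheap} if its cost, with respect to the current graph, is at most $f-1$. Deleting an edge outside $H\cup M$ from an optimal cycle gives a cheap path. By Lemma \ref{lem:posa} and \eqref{eq:expand}, there is a set $X$ of at least $\xi n$ endpoints of cheap paths. For $x\in X$, let $R_j(x)$ be the set of other endpoints of cheap paths from $x$ after $j$ rounds. The same argument gives $|R_0(x)|\ge\xi n$.

\begin{lemma}\label{lem:growth}
Condition on the first $j-1$ rounds. If $|V_i\setminus R_{j-1}(x)|\ge\theta n$, then $|R_j(x)|\ge|R_{j-1}(x)|+\beta n/4$ with probability at least
$$
1-2^n\exp\left\{-\frac{\beta^2\rho n^2}{96\alpha}\right\}.
$$
\end{lemma}

\begin{proof}
Let $R=R_{j-1}(x)$, and for each $y\in R$ fix a cheap path $P_y$ from $x$ to $y$. Fix a set $T$ with $|T|\le\beta n/4$, and let
$$
Z=V_i\setminus(R\cup T\cup V(M)\cup\{x\}).
$$
We bound the probability that $R_j(x)\cap Z=\emptyset$. The lemma then follows from a union bound over the at most $2^n$ possible values $T$ of $R_j(x)\setminus R$.

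Let $d_y$ be the number of $\Gamma$-neighbours of $y$ in $Z$. By Lemma \ref{lem:partition}(ii),
$$
\sum_{y\in R}d_y\ge\beta n^2-n(\beta n/4+2m_0+1)\ge\beta n^2/2.
$$
Call $(y,v,w)$ a {\em useful triple} if $y\in R$, the vertices $v,w\in Z$ are $\Gamma$-neighbours of $y$ with $v$ before $w$ on $P_y$, and their predecessors on $P_y$ satisfy $v^-w^-\in\Gamma$. Apply \eqref{eq:turan} to the $d_y$ predecessors, for each $y$. By Cauchy--Schwarz, the number $\tau$ of useful triples satisfies
$$
\tau\ge\sum_{y\in R}\frac{d_y(d_y-\alpha)}{2\alpha}\ge\frac{\beta^2n^3/4-\alpha n^2}{2\alpha}\ge\frac{\beta^2n^3}{16\alpha}.
$$

If $yv$ lies in the first copy added in round $j$, and $v^-w^-$ lies in the second, then \eqref{eq:double} shows that $w\in R_j(x)\cap Z$. These two edges determine the triple. The edge $yv$ belongs to at most $n$ triples, one for each $w$. The edge $v^-w^-$ also belongs to at most $n$ triples, one for each $y$.

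We apply Janson's inequality on two disjoint copies of $E(\Gamma)$, with $\mu=\tau\rho^2$ and $\overline\Delta\le\tau\rho^2+2n\tau\rho^3\le3n\tau\rho^3$. The probability that no useful triple has both its edges is at most $\exp\{-\tau\rho/(6n)\}$, as required.
\end{proof}

If the conclusion of Lemma \ref{lem:growth} holds whenever it applies, then $|V_i\setminus R_J(x)|<\theta n$ for all $x\in X$. By Lemma \ref{lem:partition}(i), each $x\in X$ then has at least $\theta n$ neighbours in $R_J(x)$. So at least $\xi\theta n^2/2$ edges of $\Gamma$ join the two ends of a cheap path. If any of them lies in the last copy of $\Gamma_\rho$, we obtain a cycle of cost less than $f$. The total probability of failure is at most
$$
Jn2^n\exp\left\{-\frac{\beta^2\rho n^2}{96\alpha}\right\}+\exp\left\{-\frac{\xi\theta\rho n^2}2\right\}\le8^{-n}
$$
for large $C$, since $\rho n/\alpha\ge C/(12J+6)$.

\subsection{The partition: proof of Lemma \ref{lem:partition}}\label{sec:partition}

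Call a partition of $V$ into $m\le m_0+1$ parts {\em admissible} if each part has at least $\theta n$ vertices and at most $(m-1)\eta n^2$ edges join different parts. The trivial partition is admissible. A part of size between $\theta n$ and $\e n/2$ would send at least $\theta\e n^2/2>m_0\eta n^2$ edges to other parts. So all parts of an admissible partition have size greater than $\e n/2$, and $m<m_0$.

Choose an admissible partition with $m$ maximum and, subject to this, with the fewest edges between parts. Moving one vertex leaves all parts of size at least $\theta n$. Hence each vertex has at least as many neighbours in its own part as in any other, and this is at least $\e n/m_0=2\theta n$. This proves (i).

A cut of a part with both sides of size at least $\theta n$ has more than $\eta n^2$ edges, by the maximality of $m$. If one side $S$ has $\xi n\le|S|<\theta n$, then by (i) the cut has at least $\theta n|S|\ge\theta\xi n^2$ edges. This proves (ii).

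\subsection{Expansion: proof of \eqref{eq:expand}}\label{sec:expansion}

If a set $S$ of size $s$ violates \eqref{eq:expand}, then $T=S\cup N_{H_0}(S)$ has size at most $(3+2m_0)s\le\theta n$. At least $\theta ns$ edges of $\Gamma$ join $S$ to $V_i\setminus T$, and none of them is in $H_0$. The probability that such $S$ and $T$ exist is at most
$$
\sum_{s\ge1}n^{(4+2m_0)s}e^{-p\theta ns/3}=o(1),
$$
as $pn\ge C\log n$.

\section{Proof of Theorem \ref{thm:spread}}\label{sec:spread}

Write $a=\alpha$ and $k=\kappa$. Let $L$ be a sufficiently large absolute constant, and set
$$
\lambda=La,\qquad q=\lambda/k,\qquad r=\lfloor1/(100q)\rfloor.
$$
We prove the theorem with $C=80000L$. If $q>1/200$, then $Ca/k>1$, and any one Hamilton cycle, which exists by \cite{CE}, will do. So assume $q\le1/200$. Then
\begin{equation}\label{eq:params}
k\ge200La,\qquad \frac1{200}\le qr\le\frac1{100},\qquad r\le\frac k{100L}.
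\end{equation}
For $U\subseteq V$, let $B(U)$ be the set of vertices with at most $3a$ neighbours in $U$. The following lemma is proved in Section \ref{sec:conn}.

\begin{lemma}\label{lem:start}
Let $W$ be a $\frac12$-random subset of $V$, let $U_0$ be a $q$-random subset of $W$, and independently let $H=G_q$. With probability at least $1/2$, all of the following hold:
\begin{enumerate}
\item[(a)] every vertex $v$ has at least $d(v)/3$ neighbours outside $W$;
\item[(b)] $|B(U_0)|\le k/100$ and $U_0\cap B(U_0)=\emptyset$;
\item[(c)] no set of at most $a$ vertices separates two vertices of $U_0$ in $H[W]$.
\end{enumerate}
\end{lemma}

We choose $(W,U_0,H)$ conditioned on (a)--(c). In Section \ref{sec:labels} we construct a random labelling $\ell:V\to\{0,\dots,r\}$, and we define
$$
G^*=H\cup\{uv\in E(G):|\ell(u)-\ell(v)|\le1\}.
$$
We show in Section \ref{sec:ham} that $G^*$ is always Hamiltonian, and in Section \ref{sec:forest} that
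\begin{equation}\label{eq:forest}
\Prob{F\subseteq G^*}\le(40000q)^{|F|}\quad\text{for every forest }F\subseteq E(G).
\end{equation}
Let $Q$ be any Hamilton cycle of $G^*$. A set of edges contained in $Q$ is either a forest or an entire Hamilton cycle. In the second case we discard one edge, and get the bound $(40000q)^{n-1}\le(80000q)^n$, using $q\ge1/n$. So $Q$ is $80000q$-spread.

\subsection{The labels}\label{sec:labels}

We choose sets $U_1,\dots,U_r$ in turn, writing $B_i=B(U_i)$. Before choosing $U_i$, we stop and declare failure if some vertex $v$ has more than $d(v)/20$ neighbours in $U_1\cup\dots\cup U_{i-1}$. Otherwise let
$$
A_i=V\setminus(W\cup U_1\cup\dots\cup U_{i-1}\cup B_{i-1}).
$$
As $|B_{i-1}|\le k/100$, every $v$ has at least $d(v)/4$ neighbours in $A_i$. For a $q$-random subset $U$ of $A_i$, the Chernoff bound gives
\begin{equation}\label{eq:bad}
\Prob{v\in B(U)}\le e^{-qd(v)/32}.
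\end{equation}
By \eqref{eq:CW}, $\E|B(U)|\le2ake^{-\lambda/32}\le k/200$. So $|B(U)|\le k/100$ with probability at least $1/2$, and we let $U_i$ be $U$ conditioned on this event. Given the past, this conditioning at most doubles the expectation of any nonnegative function of $U$.

We also declare failure if some vertex lies in more than $r/2$ of the sets $B_1,\dots,B_r$. To bound the probability of failure, regard $U_i$ and $B_i$ as empty once we have stopped.

Given the past, $\E\, e^{|N_G(v)\cap U_i|}\le2e^{2qd(v)}$. So $v$ causes the first kind of failure with probability at most $2^re^{2qrd(v)-d(v)/20}\le2^re^{-3d(v)/100}$. By \eqref{eq:bad}, it causes the second kind with probability at most $4^re^{-qrd(v)/64}\le4^re^{-d(v)/12800}$. By \eqref{eq:CW} and \eqref{eq:params}, failure has probability at most
$$
4^{r+1}ake^{-k/12800}\le\frac12.
$$

Condition on success. The sets $U_0,\dots,U_r$ are disjoint, and we put $\ell(v)=i$ for $v\in U_i$. Every other vertex $v$ independently chooses $\ell(v)$ uniformly from the at least $r/2$ indices $i\ge1$ with $v\notin B_i$. Thus
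\begin{itemize}
\item each $v\in U_i$ with $i\ge1$ has more than $3a$ neighbours in $U_{i-1}$;
\item each $v\notin U_0\cup\dots\cup U_r$ has more than $3a$ neighbours in $U_{\ell(v)}$.
\end{itemize}

\subsection{$G^*$ is Hamiltonian}\label{sec:ham}

We first find a cycle through $U_0$. This is the known extension of the Chv\'atal--Erd\H{o}s argument to prescribed vertices (see \cite{BLLTV}).

\begin{lemma}\label{lem:cyclable}
The graph $H[W]\cup G[U_0]$ has a cycle containing $U_0$.
\end{lemma}

\begin{proof}
By (b), $G[U_0]$ is nonempty and has minimum degree greater than $3a$, so it has a cycle of length greater than $3a$. Let $Q$ be a cycle of $H[W]\cup G[U_0]$ with as many vertices of $U_0$ as possible, and suppose $z\in U_0\setminus V(Q)$. By (c) and Menger's theorem, there are $a+1$ paths from $z$ to $Q$, disjoint except at $z$, ending at $w_1,\dots,w_{a+1}$ in cyclic order.

If some arc between consecutive $w_j$ has no vertex of $U_0$ in its interior, replace it by the two paths through $z$. Otherwise let $u_j$ be the first vertex of $U_0$ after $w_j$. These $a+1$ vertices are distinct, so two of them are adjacent in $G[U_0]$, and we make an insertion. In both cases we gain $z$ and lose no vertex of $U_0$, a contradiction.
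\end{proof}

Start with this cycle, and {\em mark} the vertices of $U_0$. We maintain a cycle $Q$ in $G^*$ which contains all marked vertices and has two further properties. Its unmarked vertices lie in $W$, and consecutive marked vertices have labels differing by at most one.

Suppose $z\notin V(Q)$ has more than $3a$ neighbours in $U_j$, where $U_j$ is entirely marked and $|\ell(z)-j|\le1$. Orient $Q$, and for each of these neighbours take the next marked vertex. The vertices obtained are distinct and have labels in $\{j-1,j,j+1\}$. So $a+1$ of them have the same label, and two of these, say $u$ and $u'$, are adjacent in $G$.

Let $w,w'$ be the corresponding neighbours of $z$. The edges $wz$, $zw'$ and $uu'$ all lie in $G^*$. Make the insertion with these edges, and mark $z$. Only unmarked vertices leave the cycle, and both properties are preserved.

The sets $U_1,\dots,U_r$ are disjoint from $W$, so we can insert all their vertices in this way, in order of label. After that, any vertex outside $Q$ can be inserted. Each step increases the number of marked vertices, so the process ends with a Hamilton cycle.

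\subsection{Proof of \eqref{eq:forest}}\label{sec:forest}

For $F_1\subseteq E(G)$, $S\subseteq V$ and $\phi:S\to\{0,\dots,r\}$, we claim that
\begin{equation}\label{eq:labels}
\Prob{F_1\subseteq H\text{ and }\ell|_S=\phi}\le4q^{|F_1|}(402q)^{|S|}.
\end{equation}
The factor $4$ accounts for the conditioning on (a)--(c) and on success. Given the past, a fixed set of $t\ge1$ vertices lies in $U_i$ with probability at most $2q^t\le(2q)^t$. A vertex outside all the $U_i$ chooses a given label with probability at most $2/r\le400q$. Summing over which vertices of $S$ get their label in which way gives \eqref{eq:labels}.

If a forest $F$ lies in $G^*$, then $F$ is a disjoint union $F_1\cup F_2$, where $F_1\subseteq H$ and labels differ by at most one along each edge of $F_2$. Let $S$ be the set of vertices covered by $F_2$, and let $c\le|F_2|$ be the number of its components, so that $|S|=|F_2|+c$. There are at most $(r+1)^c3^{|F_2|}$ possibilities for $\ell|_S$, and $402q(r+1)\le7$. Hence, for nonempty $F$,
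$$
\Prob{F\subseteq G^*}\le\sum_{F_1,F_2}4q^{|F_1|}7^c(1206q)^{|F_2|}\le4(8443q)^{|F|}\le(40000q)^{|F|}.
$$

\subsection{Connectivity: proof of Lemma \ref{lem:start}}\label{sec:conn}

By the Chernoff bound and \eqref{eq:CW}, (a) fails with probability at most $2ake^{-k/18}$. The set $U_0$ is $(q/2)$-random, so \eqref{eq:bad} holds for it. Therefore
$$
\E|B(U_0)|\le2ake^{-\lambda/32}\quad\text{and}\quad \E|U_0\cap B(U_0)|\le2a\lambda e^{-\lambda/32}.
$$
So (a) and (b) both hold with probability at least $0.9$.

For (c) we twice use the following observation. Suppose a set of at most $t$ vertices separates $u$ from $u'$ in some graph. If each vertex is kept with probability $1/2$, then with probability at least $2^{-t-2}$ both $u$ and $u'$ are kept and the whole separating set is lost. Thinning arguments of this kind, and much more general results on vertex sampling, appear in \cite{CGGHK,CHS}. We give the short proofs that a bounded independence number allows. Let $k'=\lceil k/1000\rceil$.

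\begin{lemma}\label{lem:vertex}
If $W'$ is a $\frac14$-random subset of $V$, then $G[W']$ is $k'$-connected with probability at least $1-e^{-k/600}$.
\end{lemma}

\begin{proof}
First consider a $\frac18$-random set. Write it as $W_1\cup W_2$, where $W_1$ and $W_2$ are independent and each has density at least $1/16$. Except with probability $2ake^{-k/16}$, every vertex has a neighbour in $W_1$. Suppose this holds.

The graph $G[W_1]$ has at most $a$ components. Divide them into two nonempty groups, with unions $S$ and $T$. There are $k$ paths from $S$ to $T$ whose interiors are disjoint and avoid $W_1$. Every interior vertex has a neighbour in $S$ or $T$. So each path contains one vertex, or two consecutive vertices, linking $S$ to $T$. The probability that $W_2$ contains none of these $k$ links is at most $e^{-k/256}$. Hence $G[W_1\cup W_2]$ is disconnected with probability at most
$$
2ake^{-k/16}+2^ae^{-k/256}\le e^{-k/300}.
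$$
By the observation, $G[W']$ has a separating set of fewer than $k'$ vertices with probability at most $2^{k/1000+2}e^{-k/300}$. Finally, $|W'|\le k'$ with probability at most $e^{-k/32}$.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $\Gamma$ be a $k'$-connected graph with independence number at most $a$, and let $U$ be a $q$-random set of its vertices, independent of $\Gamma_q$. With probability at least $1-e^{-\lambda/10^4}$, all vertices of $U$ lie in one component of $\Gamma_q$.
\end{lemma}

\begin{proof}
Put $\mu=qk'\ge La/1000$. We expose the edges in two rounds, each with probability $q/2$. Let $D$ be the set of vertices whose component in the first round has fewer than $k'/2$ vertices.

Explore the component of $v$ one vertex at a time, until it is exhausted or $k'/2$ vertices have been found. Let $X_s$ be the number of vertices found but not yet processed after $s$ steps. Each vertex we process has at least $k'/2$ neighbours in $\Gamma$ that have not been found. Since $2e^{-\mu/8}\le1$, the stopped sequence $2^{-X_s}$ is a supermartingale. Thus
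$$
\Prob{v\in D}\le\E\,2^{-X_1}\le e^{-qd_\Gamma(v)/4},
$$
and $\E|D|\le2ak'e^{-\mu/4}$ by \eqref{eq:CW}. So $|D|\le k'/4$ and $U\cap D=\emptyset$, except with probability $(8a+2a\mu)e^{-\mu/4}$.

For the second round, let the edges of $\Gamma-D$ arrive at independent exponential times of rate $1$. We may assume that those arriving by time $q/2$ are present. Suppose that at some moment there are $t\ge2$ components outside $D$. At least $k'/2$ edges of $\Gamma$ join different components, since $\Gamma-D$ has connectivity at least $3k'/4$.

If $t\ge2a$, there are at least $t^2k'^2/(16a)$ such edges. To see this, choose a uniform vertex from each component. The chosen vertices span at least $t^2/(4a)$ edges by \eqref{eq:turan}, while any given edge is spanned with probability at most $4/k'^2$.

An exponential waiting time $Y$ of rate $\nu>k'/4$ has $\E\,e^{k'Y/4}=(1-k'/(4\nu))^{-1}$. So the time $T$ at which one component remains satisfies
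$$
\E\,e^{k'T/4}\le2^{2a-2}\prod_{t\ge2a}\exp\left\{\frac{8a}{t^2k'}\right\}\le4^a.
$$
Hence $\Prob{T>q/2}\le4^ae^{-\mu/8}$. For large $L$, the two error probabilities add up to at most $e^{-\mu/10}$.
\end{proof}

Now keep each vertex of $W$ with probability $1/2$, obtaining $W'$. Then $W'$ is $\frac14$-random in $V$, and $U_0\cap W'$ is $q$-random in $W'$. By Lemmas \ref{lem:vertex} and \ref{lem:edge}, the set $U_0\cap W'$ meets two components of $H[W']$ with probability at most $2e^{-\lambda/10^4}$. By the observation, (c) fails with probability at most $2^{a+3}e^{-\lambda/10^4}\le0.1$. This proves Lemma \ref{lem:start}.

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

Again write $a=\alpha$ and $k=\kappa$. As $p\le1$, we have $a\le k$. If $n\le k^5$, the result follows from Theorem \ref{thm:spread} and Lemma \ref{lem:FKNP}, so suppose $n>k^5$. We find a cycle through a set of polynomial size, and then insert the remaining vertices.

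Order the vertices $v_1,\dots,v_n$ by repeatedly removing a maximal independent set. Each of these sets has at most $a$ vertices and dominates all later vertices. So $v_i$ has at least $i/a-1$ earlier neighbours, and every vertex outside $A_0=\{v_1,\dots,v_{k^5}\}$ has at least $k$ neighbours in $A_0$.

For each nonadjacent pair in $A_0$, choose $k$ internally disjoint induced paths joining them. An induced path has at most $2a$ vertices. Let $A$ consist of $A_0$ and the vertices of all these paths, so that $|A|\le2k^{12}$. Deleting fewer than $k$ vertices from $G[A]$ leaves the rest of $A_0$ in one component, and every other remaining vertex has a neighbour there. Thus $G[A]$ is $k$-connected. By Theorem \ref{thm:spread} and Lemma \ref{lem:FKNP}, $G_p[A]$ is Hamiltonian whp if $C$ is large.

For $i>k^5$, put $s_i=\lceil i/(4k)\rceil$. Since $p\ge a/k$, the expected number of earlier $G_p$-neighbours of $v_i$ is at least $i/(2k)$. So $v_i$ has fewer than $s_i$ of them with probability at most $e^{-i/(16k)}$.

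The set $A\cup\{v_1,\dots,v_i\}$ has at most $i^3$ vertices. By \eqref{eq:turan}, it contains an independent set of $G_p$ of size $s_i$ with probability at most
$$
i^{3s_i}\exp\left\{-\frac{s_i^2}{4k}\right\}\le e^{-s_i},
$$
because $s_i/(4k)\ge i^{3/5}/16$. The sum of both error probabilities over all $i>k^5$ tends to zero with $k$.

Suppose none of these events occurs. Start with a Hamilton cycle of $G_p[A]$, and consider the vertices $v_i\notin A$ in increasing order. Each has at least $s_i$ neighbours in $G_p$ on the current cycle. Two of their successors are adjacent in $G_p$, so $v_i$ can be inserted. This gives a Hamilton cycle of $G_p$.

\end{document}
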